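# A short proof of local existence for quasilinear parabolic systems on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulemotov proved short-time existence for quasilinear parabolic equations in a vector bundle over a compact manifold with boundary, with a Dirichlet condition on a subbundle and a nonlinear Neumann condition on its complement. We give a self-contained proof of the full theorem, including smoothness up to the boundary for positive time. It rests on one estimate for the Euclidean heat kernel, proved here, and one contraction. No existence or regularity theorem for partial differential equations is quoted.

## 1. Introduction

Let $M$ be a compact Riemannian $n$-manifold with boundary and outward unit normal $\nu$. Let $E\to M$ be a vector bundle of rank $d$ with a fibre metric and a compatible connection $\nabla$, and let $W$ be a subbundle of $E|_{\partial M}$. We are given a smooth section $u_0$ of $E$ and smooth maps

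$$H(\eta,t)\in \operatorname{Sym}^2T_xM,\qquad F(\eta,\theta,t)\in E_x,\qquad \Psi(\eta,t)\in W_x^\perp .$$

Here $\eta\in E_x$, $\theta\in T_x^*M\otimes E_x$, $t\ge0$, and $x$ ranges over $M$ (over $\partial M$ for $\Psi$). Consider the problem

$$\partial_tu-H^{ij}(u,t)\nabla_i\nabla_ju=F(u,\nabla u,t),\qquad u(\cdot,0)=u_0, \tag{1}$$

$$\operatorname{Pr}_Wu=0,\qquad \operatorname{Pr}_{W^\perp}\big(H^{ij}(u,t)\nu_i\nabla_ju\big)=\Psi(u,t)\qquad\text{on }\partial M. \tag{2}$$

**Theorem** (Pulemotov [P, Theorem 2.1]). *Suppose that $H$ is positive definite and that $u_0$ satisfies (2) at $t=0$. Then for some $T>0$ the problem (1)–(2) has a solution $u$ such that $u$ and $\nabla u$ are continuous on $M\times[0,T)$ and $u$ is smooth on $M\times(0,T)$.*

No growth conditions or higher compatibility conditions are assumed. We also show that the solution is unique in this class.

### Earlier proofs

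On Euclidean domains, related theorems are due to Amann [Am], Giaquinta–Modica [GM], Acquistapace–Terreni [AT] and Weidemaier [W]. The proof in [P] has four stages:

1. It quotes the half-space $W^{2,1}_q$ theory of [LSU], with boundary data in fractional Sobolev spaces.
2. It inverts the linear problem on $M$ by a parametrix, built on a family of atlases that is uniform in scale.
3. It runs Weidemaier's fixed-point argument.
4. It obtains smoothness from embedding and Schauder regularity theorems in [LSU].

The main estimates of stages 2 and 3 are referred to [LSU] and [W].

Gianniotis [G] follows the same scheme for other boundary conditions for the Ricci–DeTurck equation. Koch and Lamm [KL] outline a heat-kernel approach to divergence-form equations with rough data, including boundary problems, which relies on Calderón–Zygmund and Gaussian estimates. The proof of Mantegazza and Martinazzi [MM] concerns closed manifolds.

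### What is new

The contribution is the proof, which makes three simplifications.

* **No boundary data.** We absorb $\Psi$ into the flux of a divergence-form equation. The model problem is then solved by reflection and estimated directly in a Hölder norm (§3). This removes the $L^q$ theory, the trace spaces and the embedding theorems.
* **No linear theory on $M$.** We write $u=\sum\rho_kv_k$, where each $v_k$ lives on its own half-space and the $v_k$ need not agree on overlaps. The equations for the $v_k$ are coupled only at lower order. One contraction on one fixed atlas therefore replaces stages 2 and 3 (§4).
* **No higher-order estimates.** Smoothness follows from the dependence of that same fixed point on parameters (§5).

Two ideas are borrowed. Using Hölder continuity in only some of the variables is the principle of partial Schauder estimates; see Fife [F] and Dong–Kim [DK]. Deriving regularity from parameter dependence is Angenent's trick [An], localized by Escher–Prüss–Simonett [EPS] and used also in [S, KL]. We prove what we need of both. Beyond calculus, we use only the contraction principle, the implicit function theorem in Banach spaces, and the fact that the Gaussian is a fundamental solution of the heat equation.

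## 2. Divergence form and uniqueness

Put $a(\eta,t)=H(u_0+\eta,t)$. Over $\partial M$ define $b(\eta,t)\in T_xM\otimes E_x$ by

$$b^i(\eta,t)=\nu^i\Big(\operatorname{Pr}_{W^\perp}\big(a^{jk}(\eta,t)\nu_j\nabla_ku_0\big)-\Psi(u_0+\eta,t)\Big),$$

and extend $b$ smoothly over $M$ using a collar. By compatibility, the section $b(0,0)$ vanishes on $\partial M$. Subtracting it from $b$, we may assume that $b(0,0)=0$ on all of $M$.

Now rename $u-u_0$ as $u$. The problem becomes

$$\partial_tu=\nabla_iJ^i+f(u,\nabla u,t),\qquad J^i=a^{ij}(u,t)\nabla_ju+b^i(u,t), \tag{3}$$

$$u(\cdot,0)=0,\qquad \operatorname{Pr}_Wu=0\ \text{ and }\ \operatorname{Pr}_{W^\perp}(\nu_iJ^i)=0\ \text{ on }\partial M, \tag{4}$$

for a smooth $f$. Indeed, $\nabla_iJ^i-a^{ij}\nabla_i\nabla_ju$ is a smooth function of $(u,\nabla u,t)$. Call a smooth triple $(a,b,f)$ *admissible* if $a$ is symmetric and positive definite and $b(0,0)=0$. We solve (3)–(4) for every admissible triple.

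A *test section* is a $C^1$ section $\phi$ of $E$ with $\operatorname{Pr}_W\phi=0$ on $\partial M$. We call $u$ a *weak solution* on $[0,T]$ if $u$ and $\nabla u$ are continuous on $M\times[0,T]$, $u(\cdot,0)=0$, $\operatorname{Pr}_Wu=0$ on $\partial M$, and

$$\frac d{dt}\int_M\langle u,\phi\rangle\,d\mu=\int_M\big(\langle f,\phi\rangle-\langle J^i,\nabla_i\phi\rangle\big)\,d\mu \tag{5}$$

for $0<t<T$ and all test sections $\phi$. Here $\mu$ is the Riemannian measure. Integration by parts shows that a weak solution which is smooth on $M\times(0,T)$ satisfies (3)–(4). Conversely, a solution with the regularity in the Theorem is a weak solution on every shorter interval.

The choice of measure and connection in (5) affects only $f$. Let $\mu'=e^\sigma\mu$ and $\nabla'=\nabla+\omega$ be smooth. Replacing $\phi$ by $e^\sigma\phi$ shows that (5) is equivalent to the same identity for $(\mu',\nabla')$, with the same $u$ and $J$, and with $f$ replaced by

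$$f+\ell J,\qquad\text{where }\ \ell J=(\omega_i^*-\partial_i\sigma)J^i . \tag{6}$$

**Lemma 1.** *There is at most one weak solution on $[0,T]$.*

*Proof.* Let $u,\bar u$ be weak solutions and $w=u-\bar u$. Both solutions and their gradients are bounded. Hence, with bars denoting evaluation at $\bar u$,

$$J-\bar J=a(u,t)\nabla w+O(|w|),\qquad f-\bar f=O(|w|+|\nabla w|),$$

and $a(u,t)\ge c>0$. Subtract the two identities (5) and integrate from $s$ to $t$, with $\phi=w(s)+w(t)$. Dividing by $t-s$ and letting $s\to t$ gives

$$\frac12\frac d{dt}\int|w|^2\le\int\big(-c|\nabla w|^2+C|w||\nabla w|+C|w|^2\big)\le C'\int|w|^2 .$$

Since $w(\cdot,0)=0$, we get $w=0$. ∎

## 3. The heat equation in a half-space

Let $\mathbb R^n_+=\{x_n\ge0\}$, $0<T\le1$, $Q=\mathbb R^n_+\times[0,T]$ and $\varepsilon=T^{1/4}$. Write $\partial$ for the spatial gradient. For functions on $Q$ put

$$[h]=\sup\frac{|h(x,t)-h(y,s)|}{\big(|x-y|+|t-s|^{1/2}\big)^{1/2}},\qquad \|v\|=\varepsilon^{-2}[v]+[\partial v].$$

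Note that

$$|h|_\infty\le\varepsilon[h]\qquad\text{if }h(\cdot,0)=0. \tag{7}$$

Designate some of the components of $\mathbb R^d$ as *Dirichlet components*. Let $\mathcal B$ be the Banach space of maps $v:Q\to\mathbb R^d$, of class $C^1$ in $x$, such that $\|v\|<\infty$, $v(\cdot,0)=0$, and the Dirichlet components of $v$ vanish on $\{x_n=0\}$.

**Lemma 2.** *Let $X^1,\dots,X^n,Y:Q\to\mathbb R^d$ be bounded and continuous, with $[X]<\infty$ and $X(\cdot,0)=0$. There is $v=S(X,Y)\in\mathcal B$, depending linearly on $(X,Y)$, such that*

$$\frac d{dt}\int_{\mathbb R^n_+}\langle v,\phi\rangle\,dx=\int_{\mathbb R^n_+}\big(\langle Y,\phi\rangle-\langle\partial_iv+X^i,\partial_i\phi\rangle\big)\,dx \tag{8}$$

*for every $\phi\in C^1_c(\mathbb R^n_+;\mathbb R^d)$ whose Dirichlet components vanish on $\{x_n=0\}$. Moreover,*

$$\|v\|\le C_0\big([X]+\varepsilon|Y|_\infty\big),\qquad C_0=C_0(n,d). \tag{9}$$

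*Proof.* We treat one component at a time. Replacing $(v,X,Y)$ by $(\varepsilon^{-3}v,\varepsilon^{-1}X,\varepsilon Y)$, evaluated at $(\sqrt T x,Tt)$, reduces the claim to $T=1$. Put $K=[X]+|Y|_\infty$. By (7), $|X|_\infty\le K$.

*The formula.* For a Dirichlet component, extend $Y,X^1,\dots,X^{n-1}$ oddly in $x_n$, and extend $X^n$ evenly. For any other component use the opposite parities. Extend everything by zero to $t<0$. The extended $X^i$ may jump across $\{x_n=0\}$. However, on each slice $\{x_n=c\}$, $c\neq0$, its Hölder seminorm is at most $K$.

Let $\Gamma=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ for $t>0$, and $\Gamma=0$ otherwise. On $\mathbb R^n\times(-\infty,1]$ define, by space-time convolution,

$$v=\Gamma*Y+\partial_i\Gamma*X^i .$$

Then $\partial_tv=\partial_i(\partial_iv+X^i)+Y$ in distributions. Also, $v$ is odd in $x_n$ for a Dirichlet component, and even otherwise.

*The estimate.* Let $D$ denote a monomial in $\partial_1,\dots,\partial_n,\partial_t$. Its *weight* is its order, with $\partial_t$ counted twice. Call $D$ *good* if it has a factor other than $\partial_n$. Since $\Gamma$ is a fundamental solution,

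$$\partial_n^2\Gamma*X^n=\Big(\partial_t-\sum_{j<n}\partial_j^2\Big)\Gamma*X^n-X^n .$$

So each of $v,\ \partial_1v,\dots,\partial_{n-1}v,\ \partial_nv+X^n$ is a linear combination of terms $D\Gamma*h$ of two kinds:

* $D$ has weight at most $1$, and $h$ is $Y$ or some $X^i$;
* $D$ is good of weight $2$, and $h$ is some $X^i$.

We show that every such term has seminorm at most $CK$.

Choose a smooth function $\beta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $r=1,\frac12,\frac14,\dots$ put

$$\Gamma_r(x,t)=\big(\beta(t/r^2)-\beta(4t/r^2)\big)\Gamma(x,t)=r^{-n}\Gamma_1(x/r,t/r^2).$$

Then $\Gamma_1$ is a Schwartz function, and $\Gamma=\sum_r\Gamma_r$ in $L^1(\{t\le1\})$. If $D$ has weight $m$, scaling gives

$$|D\Gamma_r*h|\le Cr^{2-m}|h|_\infty. \tag{10}$$

If $D$ is good, then $D\Gamma_r(y,s)$ has integral zero over each slice $\{y_n=c\}$. Writing $x=(x',x_n)$, we therefore have

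$$D\Gamma_r*X^i(x,t)=\iint D\Gamma_r(y,s)\big(X^i(x-y,t-s)-X^i(x',x_n-y_n,t)\big)\,dy\,ds .$$

The two arguments of $X^i$ lie in one slice, so the difference is at most $K(|y'|+|s|^{1/2})^{1/2}$ in absolute value. Scaling now gives

$$|D\Gamma_r*X^i|\le CKr^{5/2-m}. \tag{11}$$

For a term of either kind, put $g_r=D\Gamma_r*h$. Applying (10) or (11) to $D$, $\partial_jD$ and $\partial_tD$ yields

$$|g_r|+r|\partial g_r|+r^2|\partial_tg_r|\le CKr^{1/2}.$$

Thus $\sum_rg_r$ converges uniformly, represents the distribution $D\Gamma*h$, and vanishes for $t\le0$. Its increment between two points with $|x-y|+|t-s|^{1/2}=\delta$ is at most

$$CK\sum_r r^{1/2}\min(1,\delta/r)\le C'K\delta^{1/2}.$$

This proves (9). In particular $v$ is continuous, so it vanishes on $\{x_n=0\}$ when it is odd. Hence $v\in\mathcal B$.

*The weak identity.* Extend $\phi$ to $\mathbb R^n$ with the parity of $v$. The extension is Lipschitz and $\partial_iv+X^i$ is bounded, so we may test the distributional equation with it. All the integrands are even in $x_n$. This gives (8) in the sense of distributions in $t$. Its right side is continuous, so (8) holds classically. ∎

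## 4. The contraction

**Proposition 3.** *Every admissible triple $(a,b,f)$ has a weak solution on some interval $[0,T]$, where $T$ has the following further property.*

*Let $(a_\lambda,b_\lambda,f_\lambda)$ be any smooth finite-dimensional family of admissible triples that equals $(a,b,f)$ at $\lambda=0$. For small $\lambda$ there are weak solutions $u^\lambda$ on $[0,T]$, and $\lambda\mapsto(u^\lambda,\nabla u^\lambda)$ is $C^\infty$ in the supremum norm.*

We need one elementary fact about the norm $|h|_*=|h|_\infty+[h]$.

**Composition rule.** *If $G(x,t,z)$ is smooth and vanishes for $x$ outside a compact set, then $h\mapsto G(h):=G(x,t,h(x,t))$ is $C^\infty$ for the norm $|\cdot|_*$. On bounded sets it is bounded and Lipschitz, uniformly in $T\le1$.*

Indeed, boundedness follows from the mean value theorem. Apply this to the $z$-derivatives of $G$, and use Taylor's formula with integral remainder together with

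$$[hk]\le|h|_\infty[k]+[h]\,|k|_\infty . \tag{12}$$

On bounded sets this gives $|G(h+k)-G(h)-G_z(h)k|_*\le C|k|_*^2$. The same holds for every $z$-derivative of $G$, which proves the rule.

*Proof of Proposition 3.*

**Step 1: charts.** Put $\kappa=1/(4C_0)$. Each $p\in M$ has a neighbourhood $U$ with:

* coordinates identifying $U$ with a relatively open subset of $\mathbb R^n_+$, in which the matrix $a^{ij}(0,0)-\delta^{ij}$ has operator norm at most $\kappa$;
* an orthonormal frame of $E$, each member of which lies, along $U\cap\partial M$, either in $W$ or in $W^\perp$.

For the first property, make $a^{ij}(0,0)=\delta^{ij}$ at $p$ by an affine change of coordinates, and shrink $U$. For the second, extend local orthonormal frames of $W$ and $W^\perp$. The members in $W$ define the Dirichlet components. If $U$ misses $\partial M$, there are none.

Cover $M$ by finitely many such sets $U_k$, with corresponding spaces $\mathcal B_k$ and operators $S_k$. Choose a subordinate smooth partition of unity $\rho_k$. Choose also cutoffs $\chi_k,\tilde\chi_k\in C_c^\infty(U_k;[0,1])$ with $\chi_k=1$ near $\operatorname{supp}\rho_k$ and $\tilde\chi_k=1$ near $\operatorname{supp}\chi_k$. From now on, constants $C$ may depend on these choices and on $(a,b,f)$, but not on $T$. Sums over the chart indices $k,l$ are always written explicitly.

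**Step 2: the fixed-point equation.** The unknown is $v=(v_k)\in\prod_k\mathcal B_k$, with $\|v\|=\max_k\|v_k\|$. Over $U_k$ we regard $v_k$ as a section of $E$. Put

$$u=\sum_k\rho_kv_k ,$$

and evaluate $a,b,f$ at this $u$. Define $J_k$ over $U_k$, and $g$ over $M$, by

$$J_k^i=a^{ij}\Big(\nabla_jv_k+\sum_l(\partial_j\rho_l)v_l\Big)+b^i,\qquad g=f+\sum_l(\partial_i\rho_l)J_l^i .$$

Then $\sum_k\rho_kJ_k=a\nabla u+b=J$. Suppose that, for each $k$ and each test section $\phi$,

$$\frac d{dt}\int\langle v_k,\rho_k\phi\rangle\,d\mu=\int\big(\langle g,\rho_k\phi\rangle-\langle J_k^i,\nabla_i(\rho_k\phi)\rangle\big)\,d\mu . \tag{13}$$

When we sum over $k$, the terms containing $\partial_i\rho_k$ cancel the extra term in $g$, and we obtain (5). Also $u(\cdot,0)=0$ and $\operatorname{Pr}_Wu=0$. So $u$ is a weak solution.

In the $k$th chart and frame, pass to Lebesgue measure and the flat connection. By (6), this only replaces $g$ in (13) by $g+\ell_kJ_k$, for a smooth bundle map $\ell_k$. Set

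$$X_k^i(v)=\chi_k\,(J_k^i-\partial_iv_k),\qquad Y_k(v)=\chi_k\,(g+\ell_kJ_k),$$

extended by zero to $Q$. Since $\chi_k=1$ near $\operatorname{supp}\rho_k$, identity (8) shows that (13) holds whenever $v$ is a fixed point of

$$\Phi(v)=\Big(S_k\big(X_k(v),Y_k(v)\big)\Big)_k .$$

**Step 3: $\Phi$ contracts.** Fix $k$. Let $V$ be the list $(\tilde\chi_k\tilde\chi_lv_l)_l$, written in the $k$th chart and frame and extended by zero. It depends linearly on $v$. The cutoffs and transition maps are smooth and independent of $t$, so (7) gives

$$|V|_*\le C\varepsilon\|v\|,\qquad |\partial V|_*\le C\|v\|,\qquad |\partial v_k|_\infty\le\varepsilon\|v\|. \tag{14}$$

The only derivative of an unknown that occurs in $J_k$ is that of $v_k$. Hence

$$X_k(v)=A(V)\,\partial v_k+B(V),\qquad Y_k(v)=G(V,\partial V),$$

where $A,B,G$ are as in the composition rule and $A^{ij}=\chi_k(a^{ij}-\delta^{ij})$. By Step 1 and admissibility,

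$$|A(x,0,0)|\le\kappa,\qquad B(x,0,0)=0 .$$

In particular $X_k(v)$ vanishes at $t=0$. So $\Phi$ is a well-defined $C^\infty$ map of $\prod_k\mathcal B_k$ into itself.

Let $\|v\|,\|\bar v\|\le1$. By (14), $|A(V)|_\infty\le\kappa+C\varepsilon$ and $[A(V)]\le C$. Write

$$X_k(v)-X_k(\bar v)=A(V)\,\partial(v_k-\bar v_k)+\big(A(V)-A(\bar V)\big)\partial\bar v_k+B(V)-B(\bar V).$$

By (12), (14) and the composition rule,

$$\begin{aligned}
[X_k(v)-X_k(\bar v)]&\le(\kappa+C\varepsilon)[\partial(v_k-\bar v_k)]+C|\partial(v_k-\bar v_k)|_\infty+C|V-\bar V|_*\\
&\le(\kappa+C\varepsilon)\|v-\bar v\|,\\
|Y_k(v)-Y_k(\bar v)|_\infty&\le C\|v-\bar v\| .
\end{aligned}$$

Moreover, $X_k(0)=B(x,t,0)$ is $t$ times a smooth function with compact support in $x$. So $[X_k(0)]\le C\varepsilon$, while $|Y_k(0)|_\infty\le C$. Since $C_0\kappa=\frac14$, estimate (9) yields

$$\|\Phi(v)-\Phi(\bar v)\|\le\big(\tfrac14+C\varepsilon\big)\|v-\bar v\|,\qquad \|\Phi(0)\|\le C\varepsilon .$$

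Fix $T$ so that $C\varepsilon\le\frac14$. Then $\Phi$ is a $\frac12$-contraction of the closed unit ball. Its fixed point $v$ satisfies $\|v\|\le\frac12$ and gives a weak solution.

**Step 4: parameters.** Given a family of admissible triples, define $\Phi_\lambda$ using the same charts, cutoffs and $T$. The composition rule, with $\lambda$ treated as additional constant components of $h$, shows that $(\lambda,v)\mapsto\Phi_\lambda(v)$ is $C^\infty$.

At the fixed point, $\|\Phi'(v)\|\le\frac12$, so $I-\Phi'(v)$ is invertible. The implicit function theorem gives fixed points $v^\lambda$ of $\Phi_\lambda$ that depend smoothly on small $\lambda$. Take $u^\lambda=\sum_k\rho_kv_k^\lambda$. ∎

## 5. Smoothness for positive time

Let $u$ be the weak solution on $[0,T]$ from Proposition 3. To prove the Theorem, it remains to show that $u$ is smooth on $M\times(0,T)$.

**Interior and tangential derivatives.** Fix $p\in M$ and $0<T'<T$. Take a chart $U\ni p$ and a frame as in Step 1, and a cutoff $\zeta\in C_c^\infty(U)$ equal to $1$ near $p$. If $p\in\partial M$, let $n'=n-1$. Otherwise let $n'=n$, and choose $U$ disjoint from $\partial M$.

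Let $\lambda=(\xi,\tau)\in\mathbb R^{n'}\times\mathbb R$ be small, where $\mathbb R^{n'}$ is spanned by the first $n'$ coordinate directions. The map $\varphi(x)=x+\zeta(x)\xi$, extended by the identity, is a diffeomorphism of $M$. Lift it to $E$ by keeping components in the frame fixed. The lift $\Theta$ is a fibrewise isometry that preserves $W$, so it preserves the class of test sections. Put

$$\hat u(x,t)=\Theta^{-1}u(\varphi(x),e^\tau t),\qquad 0\le t\le T'.$$

Let $\hat a,\hat b,\hat f$ be $e^\tau$ times the pullbacks of $a,b,f$, taken at time $e^\tau t$. By a change of variables, $\hat u$ satisfies (5) for these data, the measure $\varphi^*\mu$, and the connection $\Theta^*\nabla=\nabla+\omega$. Use (6) to return to $\mu$ and $\nabla$, and let $\ell$ be the resulting bundle map. Then $\hat u$ is a weak solution for the triple

$$a_\lambda=\hat a,\qquad b_\lambda=\hat b+\hat a\,\omega\eta,\qquad f_\lambda=\hat f(\eta,\theta+\omega\eta,t)+\ell\,(a_\lambda\theta+b_\lambda).$$

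This family is smooth in $\lambda$ and equals $(a,b,f)$ at $\lambda=0$. It is admissible, since $a_\lambda>0$ and $b_\lambda(0,0)=0$. By Lemma 1, $\hat u$ coincides on $[0,T']$ with the solution $u^\lambda$ of Proposition 3. In components, for $x$ near $p$, this says

$$(u,\partial u)(x+\xi,e^\tau t)=(u^\lambda,\partial u^\lambda)(x,t).$$

The right side is $C^\infty$ in $\lambda$ in the supremum norm. Therefore all derivatives of $u$ and $\partial u$ with respect to $x_1,\dots,x_{n'}$ and $t$ exist and are jointly continuous, for $x$ near $p$ and $0<t<T'$. Since $p$ and $T'$ are arbitrary, $u$ is smooth in the interior of $M$ for $0<t<T$, and satisfies (3) there.

**Normal derivatives.** Let $p\in\partial M$, and let $N$ be the product of a small half-ball about $p$ with $(0,T)$. Call $\partial_1,\dots,\partial_{n-1},\partial_t$ *tangential*. Let $\mathcal T$ be the class of functions that are smooth on $N\cap\{x_n>0\}$ and that extend continuously to $N$, together with their tangential derivatives of all orders. This class is closed under tangential differentiation and under composition with smooth functions. We have just shown that $u,\partial_nu\in\mathcal T$.

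Since $a^{nn}>0$, equation (3) can be solved for the second normal derivative:

$$\partial_n^2u=R\big(x,t,u,\partial u,\partial_tu,(\partial_i\partial u)_{i<n}\big)\qquad(x_n>0),$$

where $R$ is smooth up to $x_n=0$. Applying $\partial_n^j$ expresses $\partial_n^{j+2}u$ as a smooth function of $x$, $t$, the functions $u,\partial_nu,\dots,\partial_n^{j+1}u$, and their tangential derivatives. By induction, $\partial_n^ju\in\mathcal T$ for every $j$.

Thus all derivatives of $u$ extend continuously to the boundary, and $u$ is smooth on $M\times(0,T)$. By §2, $u_0+u$ solves (1)–(2), and by Lemma 1 the solution is unique. This proves the Theorem. ∎

**Remark (locally defined data).** It is enough that $H,F,\Psi$ be defined for $\eta$ near the graph of $u_0$, and that $H(u_0,0)$ be positive definite. Take a smooth cutoff $\gamma:\mathbb R\to[0,1]$ with small support and equal to $1$ near $0$. Replace the arguments $(\eta,t)$ of the data by

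$$\big(u_0+\gamma(|\eta-u_0|^2)(\eta-u_0),\ \gamma(t)\,t\big).$$

The Theorem applies to the modified data. By continuity, its solution solves the original problem for a short time.

This is the version [P, Remark 2.3] that is applied to the Ricci–DeTurck equation in [P, §3]. Only its statement is used there, so the present proof can be substituted without change. We do not revisit the subsequent passage to the Ricci flow by DeTurck's diffeomorphisms; see [G] for the boundary regularity of that step.
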